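\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Catalan}{\mathrm{C}}
\newcommand{\chamber}{\mathfrak{X}}
\newcommand{\PartF}{\mathcal{Z}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LM}{\mathcal{M}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Pure Partition Functions of Multiple SLEs \\ via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
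\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Peltola and Wu on the pure partition functions of multiple $\SLE_\kappa$: these functions exist, are unique, smooth, positive and linearly independent, and obey an explicit product bound. The proof covers $\kappa\in(0,6]$. It uses only linear algebra, linear first order differential equations, and the second derivative test.

The main step is a maximum principle for the null-state equations which needs boundary information only where points collide in pairs. Neither $\SLE$, the Brownian loop measure, hypoellipticity, nor the uniqueness theorem of Flores and Kleban is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Interfaces of critical planar lattice models are expected, and in several cases known, to converge to Schramm-Loewner evolutions ($\SLE$). If the boundary condition changes at $2N$ points, then $N$ interfaces appear, and they can pair up these points in any planar way. The law of the limiting curves is encoded in a positive solution to a system of $2N$ partial differential equations~\cite{BBK05,Dub07}. Each planar pairing comes with a distinguished solution, its pure partition function.

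For $\kappa\le4$, E.~Peltola and H.~Wu~\cite[Theorem~1.1]{PW19} proved that these functions exist, are unique and positive, and satisfy an explicit upper bound. The statement involves no randomness, but their proof rests on a construction of random curves and on two substantial results from PDE theory. In this article, we derive the whole theorem directly from the equations.

\subsection{Pure Partition Functions}

Let $h=\frac{6-\kappa}{2\kappa}$ and $\chamber_{2N}=\{x\in\R^{2N}\colon x_1<\cdots<x_{2N}\}$. A \emph{link pattern} is a non-crossing partition of $\{1,\ldots,2N\}$ into pairs, called links. The set $\LP_N$ of link patterns has $\Catalan_N=\frac1{N+1}\binom{2N}{N}$ elements. We put $\LP_0=\{\emptyset\}$ and $\LP=\bigsqcup_{N\ge0}\LP_N$. If $\{j,j+1\}\in\alpha$, deleting this link and renumbering gives a pattern $\alpha/\{j,j+1\}\in\LP_{N-1}$.

We consider the following conditions on a family of functions $\PartF_\alpha\colon\chamber_{2N}\to\R$, where $\alpha\in\LP_N$ and $N\geq0$.

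\begin{itemize}[align=left]
\item[(PDE)] \emph{Null-state equations}: $\LD_i\PartF_\alpha=0$ for every $i\in\{1,\ldots,2N\}$, where
\[
\LD_i:=\frac\kappa2\partial_i^2+\sum_{j\ne i}\left(\frac{2}{x_j-x_i}\partial_j-\frac{2h}{(x_j-x_i)^2}\right).
\]
\item[(COV)] \emph{M\"obius covariance}: if $\varphi$ is a M\"obius map of the upper half-plane and $\varphi(x_1)<\cdots<\varphi(x_{2N})$, then
\[
\PartF_\alpha(x_1,\ldots,x_{2N})=\prod_{i=1}^{2N}\varphi'(x_i)^h\times\PartF_\alpha(\varphi(x_1),\ldots,\varphi(x_{2N})).
\]
\item[(ASY)] \emph{Asymptotics}: for $1\le j\le 2N-1$ and $\xi\in(x_{j-1},x_{j+2})$, where $x_0=-\infty$ and $x_{2N+1}=\infty$,
\[
\lim_{x_j,x_{j+1}\to\xi}(x_{j+1}-x_j)^{2h}\PartF_\alpha(x)=
\begin{cases}
\PartF_{\alpha/\{j,j+1\}}(x_1,\ldots,x_{j-1},x_{j+2},\ldots,x_{2N}), & \text{if }\{j,j+1\}\in\alpha,\\
0,&\text{otherwise.}
\end{cases}
\]
\end{itemize}

Solutions were obtained by Coulomb gas methods in~\cite{FK15c,KP16}, without a proof of positivity. The positive solutions of~\cite{PW19} are total masses of measures on $N$-tuples of $\SLE$ curves, weighted by the Brownian loop measure as in~\cite{KL07,Law09}. That proof uses the continuity, restriction and reversibility properties of $\SLE$. It obtains smoothness from H\"ormander's theorem, following~\cite{Dub15}, and uniqueness from a theorem of S.~Flores and P.~Kleban whose proof fills the article~\cite{FK15b}. Other treatments of smoothness appear in~\cite{JL18,KV26}. Further work with $\SLE$ extended the theorem to $\kappa\le6$~\cite{Wu20} and positivity to $\kappa<8$; see~\cite{FLPW24} and its references. For $N=3$, D.~Zhan~\cite{Zha26} constructed the functions as power series and proved their positivity by a probabilistic argument.

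The work closest to ours is that of M.~Chen, C.~Huang, and H.~Wu~\cite{CHW26}, which builds on~\cite{HW26}. They turn (PDE) into a first order system of Knizhnik-Zamolodchikov type, and they compute the dimension of the solution space by linear algebra, with no growth assumption. This can replace~\cite{FK15b} in the proof of uniqueness. The shortest earlier route to the theorem that we know combines their dimension count with the probabilistic construction. We keep the dimension count, which we reprove, and replace the entire probabilistic part by the elementary arguments of Sections~\ref{sec::collisions} and~\ref{sec::maximum}.

\begin{theorem}\label{thm::main}
Let $\kappa\in(0,6]$. There is exactly one collection $\{\PartF_\alpha\colon\alpha\in\LP\}$ of smooth functions which satisfies $\PartF_\emptyset=1$, \textnormal{(PDE)}, \textnormal{(COV)}, and \textnormal{(ASY)}. Moreover:
\begin{enumerate}
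\item For every $\alpha\in\LP_N$ and $x\in\chamber_{2N}$, we have
\begin{align}\label{eq::bound}
0<\PartF_\alpha(x)\le\LB_\alpha(x):=\prod_{\{a,b\}\in\alpha}|x_b-x_a|^{-2h}.
\end{align}
\item For every $N\ge0$, the functions $\PartF_\alpha$ with $\alpha\in\LP_N$ are linearly independent.
\end{enumerate}
\end{theorem}

Some comments on the statement are in order.
\begin{itemize}
\item Theorem~\ref{thm::main} contains~\cite[Theorem~1.1]{PW19}. There, $\kappa\le4$, and the functions are also required to satisfy
\[
|\PartF_\alpha(x)|\le C\prod_{i<j}\max\big\{x_j-x_i,\,(x_j-x_i)^{-1}\big\}^p
\]
for some $C,p>0$. By~\eqref{eq::bound}, this holds with $C=1$ and $p=2h+1$. We do not need it for uniqueness.
\item The larger range of $\kappa$ and the absence of a growth condition are known from~\cite{Wu20} and~\cite{CHW26}, respectively. Our contribution is the proof, and in particular Proposition~\ref{prop::maximum}. We do not revisit the results of~\cite{PW19} on the random curves themselves.
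\end{itemize}

\subsection{Idea of the Proof}

Uniqueness, positivity, and the upper bound all say that an inequality on the boundary of $\chamber_{2N}$ persists in the interior. The obstacle to a maximum principle is that (ASY) gives no information where three or more points collide.

We avoid those collisions by using the freedom to choose among the $2N$ equations. The operator $\LD_i$ has a second derivative only in $x_i$, and its first order part pushes all other points away from $x_i$. If $x_i$ lies in the interior of a cluster of points, the former leaves the width of the cluster unchanged and the latter increases it. We maximize over a set on which all clusters of at least three points have width bounded from below. The bounds are arranged so that one index $i$ serves all constraints that are tight at the maximum. The second derivative test for $\LD_i$ then gives a contradiction.

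\medbreak
\noindent\textbf{Outline.}
Section~\ref{sec::pre} shows that the solution space has dimension $\Catalan_N$. In Section~\ref{sec::collisions}, we describe the solutions near collisions of pairs. The maximum principle is proved in Section~\ref{sec::maximum}, and Theorem~\ref{thm::main} in Section~\ref{sec::proof}.

\section{Preliminaries}\label{sec::pre}

This section describes the solutions of (PDE). Its results and its method are due to~\cite{HW26,CHW26}. We include proofs of the part that we need, so that the article is self-contained. Throughout, $\kappa\in(0,8)$ unless stated otherwise, and for $N\geq1$ we write
\[
n=2N,\qquad\theta=\frac4\kappa>\frac12,\qquad\nu=2\theta>1,\qquad\gamma=\theta N(N+1)-N>0 .
\]
Let $\LS_N$ be the space of smooth functions $F\colon\chamber_n\to\R$ that satisfy (PDE), are translation invariant, and are homogeneous of degree $-2Nh$. We set $\LS_0=\R$. Every smooth solution of (PDE) and (COV) lies in $\LS_N$.

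\subsection{A First Order System}

We always write
\[
F=\Delta f,\qquad\text{where}\quad\Delta(x):=\prod_{i<j}(x_j-x_i)^{2/\kappa}.
\]
Then $F$ is homogeneous of degree $-2Nh$ exactly when $f$ is homogeneous of degree $-\gamma$. Put $p=\sum_{j\ne i}(x_i-x_j)^{-1}$ and $q=\sum_{j\ne i}(x_i-x_j)^{-2}$. The terms of order two, one, and zero in $\LD_i\Delta/\Delta$ are $\frac2\kappa p^2-q$, $\frac2\kappa(3q-p^2)$, and $-2hq$. They add up to zero, so the product rule gives
\begin{align}\label{eq::gauge}
\LD_iF=\frac\kappa2\,\Delta\,\LM_if,\qquad\text{where}\quad\LM_if:=\partial_i^2f+\theta\sum_{j\ne i}\frac{\partial_if-\partial_jf}{x_i-x_j}.
\end{align}

For $S\subset\{1,\ldots,n\}$, write $y_S=\prod_{i\in S}y_i$ and $\partial_S=\prod_{i\in S}\partial_i$. We call the derivatives $\partial_Sf$ \emph{square-free}. Let $V$ be the space of real polynomials in $y_1,\ldots,y_n$ with orthonormal basis $(y_S)$. On $V$, let $e_i=\partial/\partial y_i$, and let $P_{ij}$ exchange $y_i$ and $y_j$. For functions $\Psi=\sum_S\Psi_S(x)\,y_S$ from $\chamber_n$ to $V$, consider the system
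\begin{align}\label{eq::KZ}
\partial_i\Psi=A_i\Psi\quad\text{for all }i,\qquad\text{where}\quad A_i:=e_i+\theta\sum_{j\ne i}\frac{P_{ij}-1}{x_i-x_j}.
\end{align}
These are Knizhnik-Zamolodchikov equations~\cite{KZ84} with a constant term as in~\cite{FMTV00}. The passage from such a system to scalar equations is in the spirit of the Matsuo-Cherednik correspondence; see~\cite{ZZ17}.

The system is compatible. Clearly $\partial_jA_i=\partial_iA_j$. For $i\neq j$, write $x_{ij}=x_i-x_j$. Since $[P_{ij},P_{jk}]=[P_{jk},P_{ik}]=[P_{ik},P_{ij}]$ for distinct $i,j,k$, we have
\[
[A_i,A_j]=\theta\,\frac{[P_{ij},e_i+e_j]}{x_{ij}}+\theta^2\sum_{k\ne i,j}[P_{ij},P_{jk}]\,\frac{x_{ik}-x_{jk}-x_{ij}}{x_{ij}x_{jk}x_{ik}}=0 .
\]
As $\chamber_n$ is convex, \eqref{eq::KZ} has a unique solution with any given value at any given point, and this solution is smooth.

\begin{lemma}\label{lem::KZ}
The map $\Psi\mapsto f=\Psi_\emptyset$ is a bijection from the solutions of~\eqref{eq::KZ} onto the smooth solutions of $\LM_1f=\cdots=\LM_nf=0$. Furthermore:
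\begin{itemize}
\item[(a)] We have $\partial_Sf=\Psi_S+\sum_{T\subsetneq S}c_{S,T}\Psi_T$, where $c_{S,T}$ is a polynomial in $(x_i-x_k)^{-1}$ for distinct $i,k\in S$.
\item[(b)] A derivative of $f$ which is not square-free is a linear combination, with smooth coefficients, of square-free derivatives of lower order. If all square-free derivatives vanish at one point, then $f\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\notin T$, the $T$-component of~\eqref{eq::KZ} reads
\[
\partial_i\Psi_T=\Psi_{T\cup\{i\}}+\theta\sum_{k\in T}\frac{\Psi_{(T\setminus\{k\})\cup\{i\}}-\Psi_T}{x_i-x_k}.
\]
This gives (a) by induction on $|S|$, and (a) shows that the map is injective. In particular $\partial_if=\Psi_{\{i\}}$, so the $\{i\}$-component of $\partial_i\Psi=A_i\Psi$ says that $\LM_if=0$.

Now let $f$ be any smooth solution of the equations $\LM_if=0$. Differentiating them expresses each derivative that contains some $\partial_i^2$ by derivatives of lower order, and induction gives the first claim in (b). Hence the vector $(\partial_Sf)_S$ solves a homogeneous linear first order system, which gives the second claim. So the functions $f$ form a space of dimension at most $2^n=\dim V$, and our injective map is onto.
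\end{proof}

\subsection{Dimension and M\"obius Covariance}

Let $V^m\subset V$ consist of the homogeneous polynomials of degree $m$, and let $\Psi^{(m)}$ be the part of $\Psi$ in $V^m$. The operator $E=\sum_ie_i$ has adjoint $E^*=\sum_i(y_i-y_i^2e_i)$. For $|S|=m$, let $W$ be the sum of all $y_T$ where $T$ arises from $S$ by exchanging one element for one outside $S$. Then
\[
E^*Ey_S=W+my_S,\qquad EE^*y_S=W+(n-m)y_S,\qquad\sum_{i<j}(P_{ij}-1)y_S=W-m(n-m)y_S .
\]
Thus, for $\psi\in V^m$,
\begin{align}\label{eq::sl2}
|E^*\psi|^2=|E\psi|^2+(n-2m)|\psi|^2,\qquad\sum_{i<j}(P_{ij}-1)\psi=E^*E\psi-m(n-m+1)\psi .
\end{align}

\begin{proposition}\label{prop::dimension}
We have $\dim\LS_N=\Catalan_N$, and every $F\in\LS_N$ satisfies \textnormal{(COV)}.
\end{proposition}

\begin{proof}
Let $F=\Delta f$ solve (PDE), and let $\Psi$ correspond to $f$. The system~\eqref{eq::KZ} is invariant under translations and under $\Psi\mapsto\sum_ms^m\Psi^{(m)}(sx)$ for $s>0$. Therefore
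\[
\sum_i\partial_i\Psi\qquad\text{and}\qquad\sum_m\Big(\sum_ix_i\partial_i+m+\gamma\Big)\Psi^{(m)}
\]
are again solutions. Their $\emptyset$-components are $\sum_i\partial_if$ and $\sum_ix_i\partial_if+\gamma f$. By Lemma~\ref{lem::KZ}, we have $F\in\LS_N$ if and only if both solutions vanish, and it suffices to test this at one arbitrary point $x$.

Put $X=\sum_ix_ie_i$. Summing~\eqref{eq::KZ} gives $\sum_i\partial_i\Psi=E\Psi$ and $\sum_ix_i\partial_i\Psi=X\Psi+\theta\sum_{i<j}(P_{ij}-1)\Psi$. By~\eqref{eq::sl2}, the conditions at $x$ become
\begin{align}\label{eq::Ward}
E\Psi^{(m)}=0\qquad\text{and}\qquad X\Psi^{(m+1)}+\lambda_m\Psi^{(m)}=0,\qquad\text{for all }m,
\end{align}
where
\[
\lambda_m=m+\gamma-\theta m(n-m+1)=(N-m)\big(\theta(N-m+1)-1\big).
\]
By~\eqref{eq::sl2}, the first condition forces $\Psi^{(m)}=0$ for $m>N$. We have $\lambda_N=0$, and $\lambda_m>0$ for $m<N$, and $X$ commutes with $E$. So the solutions of~\eqref{eq::Ward} are obtained by choosing $\psi=\Psi^{(N)}$ freely in $V^N\cap\ker E$ and setting $\Psi^{(m)}=-X\Psi^{(m+1)}/\lambda_m$ for $m<N$. By~\eqref{eq::sl2}, $E^*$ is injective on $V^{N-1}$, so $E$ maps $V^N$ onto $V^{N-1}$. Hence $\dim\LS_N=\binom{2N}N-\binom{2N}{N-1}=\Catalan_N$.

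To prove (COV), note that $\Psi^{(1)}$ is a multiple of $X^{N-1}\psi=(N-1)!\sum_i(e_i\psi)(x)\,y_i$, where the polynomial $e_i\psi$ is evaluated at $y=x$. Thus $\partial_if(x)=c\,(e_i\psi)(x)$, with $c$ independent of $i$. By~\eqref{eq::sl2}, we have $E^*\psi=0$. Evaluating this at $y=x$ and using Euler's identity, we get
\[
\sum_ix_i^2(e_i\psi)(x)=\Big(\sum_ix_i\Big)\psi(x)=\frac1N\Big(\sum_ix_i\Big)\sum_ix_i(e_i\psi)(x).
\]
It follows that $\sum_ix_i^2\partial_if=-\frac\gamma N(\sum_ix_i)f$. Since $\sum_ix_i^2\partial_i\Delta=\frac2\kappa(n-1)(\sum_ix_i)\Delta$, this means that
\[
\sum_i(x_i^2\partial_i+2hx_i)F=0 .
\]
Consequently, with $\varphi_t(z)=z/(1-tz)$, the quantity $\prod_i\varphi_t'(x_i)^hF(\varphi_t(x_1),\ldots,\varphi_t(x_n))$ is constant in $t$ as long as $tx_i<1$ for all $i$. In (COV), we may assume $x_1=0$. A map $\varphi$ preserving the order of the points has no pole in $[0,x_n]$, so $\varphi=\varphi(0)+\varphi'(0)\varphi_t$ with $tx_n<1$. This proves (COV).
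\end{proof}

\section{Collisions of Pairs}\label{sec::collisions}

In this section, we use~\eqref{eq::KZ} to control solutions when points collide in pairs. Limits of this kind were studied in~\cite{FK15a}, under a growth assumption and by a different method.

We call a boundary point $\bar x$ of $\chamber_n$ \emph{simple} if no three of its coordinates are equal, and we write $J(\bar x)=\{j\colon\bar x_j=\bar x_{j+1}\}$. We denote the gaps by $t_j=x_{j+1}-x_j$.

\subsection{Continuity at Simple Boundary Points}

\begin{lemma}\label{lem::continuity}
Let $F\in\LS_N$, let $\bar x$ be a simple boundary point, and let $J=J(\bar x)$. Then $F\prod_{j\in J}t_j^{2h}$ extends continuously to a neighborhood of $\bar x$ in $\overline{\chamber}_n$.
\end{lemma}

\begin{proof}
For each $j\in J$, replace the coordinate $x_{j+1}$ by $t_j$, and call the remaining coordinates $z$. We work in a closed box $Q$ where $t_j\in[0,r]$ and $z$ is close to its value at $\bar x$. We take $Q$ so small that the only collisions in it are $t_j=0$ for $j\in J$. We have $\partial_{t_j}=\partial_{j+1}$. Each $z$-derivative is either $\partial_j+\partial_{j+1}$ with $j\in J$, or $\partial_i$ with $i$ in none of the pairs.

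Let $\Psi$ correspond to $f=F/\Delta$, and put $w=\prod_{j\in J}t_j^\nu$ and $u=w\Psi$. The poles of $A_j$ and $A_{j+1}$ at $t_j=0$ cancel in their sum, so the equations for the $z$-derivatives of $u$ have coefficients smooth on $Q$. The other equations read
\[
\partial_{t_j}u=\frac{\nu}{t_j}\Pi_ju+R_ju,\qquad\text{where}\quad\Pi_j:=\tfrac12(1+P_{j,j+1})
\]
is an orthogonal projection and $R_j$ is smooth on $Q$. Hence $\partial_{t_j}|u|^2\ge-C|u|^2$ for some constant $C$. So $|u|^2\exp(C\sum_{j\in J}t_j)$ is non-decreasing in each $t_j$, and $u$ is bounded. Next,
\[
\partial_{t_j}(t_j^{-\nu}\Pi_ju)=t_j^{-\nu}\Pi_jR_ju=O(t_j^{-\nu}).
\]
Integrating from $t_j$ to $r$ and using $\nu>1$, we find $\Pi_ju=O(t_j)$. Thus all first derivatives of $u$ are bounded. It follows that $u$ extends continuously to $Q$, and that
\begin{align}\label{eq::antisym}
P_{j,j+1}u=-u\qquad\text{when }t_j=0.
\end{align}

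It remains to gain one power of each $t_j$ for the component $f$. We use the following form of l'H\^opital's rule. Let $t$ be one of the $t_j$, and suppose that $t^\nu g$ and $\phi=t^\nu\partial_tg$ extend continuously to $Q$. Suppressing the other variables, we have
\begin{align}\label{eq::hopital}
t^{\nu-1}g(t)=t^{\nu-1}g(r)-\int_1^{r/t}s^{-\nu}\phi(st)\,\ud s .
\end{align}
By dominated convergence, $t^{\nu-1}g$ extends continuously to $Q$, with value $\phi(0)/(1-\nu)$ at $t=0$.

We claim that for all disjoint $I,I'\subset J$, the function
\[
g_{I,I'}:=w\prod_{k\in I}t_k^{-1}\times\Big(\prod_{k\in I'}\partial_{t_k}\Big)f
\]
extends continuously to $Q$. For $I=\emptyset$, this follows from Lemma~\ref{lem::KZ}(a) with $S=\{k+1\colon k\in I'\}$, because $u$ is continuous and the points $x_i$ with $i\in S$ stay apart in $Q$. For $j\in J\setminus(I\cup I')$, applying~\eqref{eq::hopital} to $g=t_j^{-\nu}g_{I,I'}$ shows that the claims for $(I,I')$ and $(I,I'\cup\{j\})$ imply the claim for $(I\cup\{j\},I')$. So the claim follows by induction on $|I|$.

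Finally, $2h+2/\kappa=\nu-1$, so $F\prod_{j\in J}t_j^{2h}$ is the product of $g_{J,\emptyset}$ and the continuous function $\Delta\prod_{j\in J}t_j^{-2/\kappa}$.
\end{proof}

\subsection{Removal of a Pair}

\begin{lemma}\label{lem::limit}
For each $j\in\{1,\ldots,n-1\}$, there is a linear map $\ell_j\colon\LS_N\to\LS_{N-1}$ such that
\[
\lim_{x_j,x_{j+1}\to\xi}t_j^{2h}F(x)=(\ell_jF)(x_1,\ldots,x_{j-1},x_{j+2},\ldots,x_n)\qquad\text{for all }\xi\in(x_{j-1},x_{j+2}).
\]
If two disjoint pairs $\{j,j+1\}$ and $\{k,k+1\}$ are removed in this way, the resulting element of $\LS_{N-2}$ does not depend on the order.
\end{lemma}

\begin{proof}
We use the notation of the previous proof, with $J=\{j\}$ and $\xi=x_j$. The index $i$ ranges over the indices other than $j,j+1$, and hats denote objects in the $n-2$ variables $x_i$.

By~\eqref{eq::antisym}, at $t_j=0$ we have $u=(y_{j+1}-y_j)v$ with $v\in\hat V$. On polynomials of this form,
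\[
e_j+e_{j+1}=0\qquad\text{and}\qquad P_{ij}+P_{i,j+1}=1,
\]
as one checks for $v=1$ and $v=y_i$. The equations for the $z$-derivatives of $u$ pass to the limit $t_j\to0$, since $u$ and their coefficients converge locally uniformly. They become
\[
\partial_iv=\Big(\hat A_i-\frac{\theta}{x_i-\xi}\Big)v,\qquad\qquad\partial_\xi v=-\sum_i\frac{\theta}{\xi-x_i}\,v .
\]
Hence $\hat\Psi:=v\prod_i|x_i-\xi|^\theta$ is independent of $\xi$ and solves~\eqref{eq::KZ} in $n-2$ variables.

As $x_j,x_{j+1}\to\xi$, we have $t_j^\nu\partial_{t_j}f=u_{\{j+1\}}\to v_\emptyset$, so $t_j^{\nu-1}f\to v_\emptyset/(1-\nu)$ by~\eqref{eq::hopital}. Also, $t_j^{-2/\kappa}\Delta\to\hat\Delta\prod_i|x_i-\xi|^\theta$. Therefore
\[
t_j^{2h}F\longrightarrow\frac{\hat\Delta\,\hat\Psi_\emptyset}{1-\nu}=:\ell_jF .
\]
This function is smooth and satisfies (PDE), by Lemma~\ref{lem::KZ} and~\eqref{eq::gauge}. It inherits from $t_j^{2h}F$ translation invariance and homogeneity of degree $-2(N-1)h$. For two disjoint pairs, both iterated limits equal the value at $t_j=t_k=0$ of the continuous extension of $t_j^{2h}t_k^{2h}F$ from Lemma~\ref{lem::continuity}.
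\end{proof}

\section{Maximum Principle}\label{sec::maximum}

This section contains the main idea of the article. We first prove a maximum principle for functions that are subsolutions of all the equations (PDE) at once. We then combine it with Section~\ref{sec::collisions} to compare solutions with the functions $\LB_\alpha$.

\subsection{Joint Subsolutions}

Nothing is assumed in the next statement about the behavior of $F$ where three or more points collide.

\begin{proposition}\label{prop::maximum}
Let $N\ge2$. Suppose that $F\in C^2(\chamber_n)$ is translation invariant and homogeneous of degree $-2Nh$, and that $\LD_iF\ge0$ for all $i$. If every simple boundary point has a neighborhood in which $F\le0$, then $F\le0$ on $\chamber_n$.
\end{proposition}

\begin{proof}
Let $\rho=x_n-x_1$ and $f=F/\Delta$. The function $g=\rho^\gamma f$ is invariant under translations and dilations. Suppose that $g(x^0)>0$ for some $x^0\in\chamber_n$.

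Call a set $S\subset\{1,\ldots,n-1\}$ \emph{admissible} if it contains two consecutive integers, and put $\sigma_S=\rho^{-1}\sum_{k\in S}t_k$. Choose $\eps>0$ so small that $x^0$ belongs to
\[
K:=\big\{x\in\chamber_n\colon\sigma_S(x)\ge3^{|S|}\eps\text{ for all admissible }S\big\}.
\]
The set $K$ is also invariant under translations and dilations. Normalize $x_1=0$ and $x_n=1$. Then $K$ is bounded, and $x_{k+1}-x_{k-1}\ge9\eps$ on $K$ for $1<k<n$. So every limit point of the normalized set either belongs to $K$ or is a simple boundary point, near which $g\le0$. Hence $g$ attains a positive maximum over $K$, at a point $x\in K$.

Call an admissible set $S$ \emph{tight} if $\sigma_S(x)=3^{|S|}\eps$. The tight sets are totally ordered by inclusion. Indeed, if $S$ and $T$ were tight and neither contained the other, then the admissible set $S\cup T$ would satisfy
\[
\sigma_{S\cup T}(x)\le\big(3^{|S|}+3^{|T|}\big)\eps<3^{|S\cup T|}\eps,
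\]
contrary to $x\in K$. Therefore, there is an index $i$ with $1<i<n$ such that \emph{every tight set contains $i-1$ and $i$}. If no set is tight, any such index will do. We now make two small perturbations of $x$. The constraints that are not tight survive both.

First, move $x_i$ alone, in either direction. This changes only the gaps $t_{i-1}$ and $t_i$, and it preserves their sum. So $\rho$ and all tight $\sigma_S$ are unchanged, and we stay in $K$. It follows that
\[
\partial_if(x)=0\qquad\text{and}\qquad\partial_i^2f(x)\le0 .
\]

Second, move to $x+sv$ for small $s>0$, where $v_i=0$ and $v_k=1/(x_k-x_i)$ for $k\ne i$. Then $\rho$ increases, because $v_1<0<v_n$. Every gap $t_k$ with $k\notin\{i-1,i\}$ decreases, because $1/(\,\cdot-x_i)$ is decreasing on each side of $x_i$. So for tight $S$, the quantity $1-\sigma_S=\rho^{-1}\sum_{k\notin S}t_k$ does not increase, and we stay in $K$. It follows that
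\[
0\ge v\cdot\nabla g(x)=\rho^\gamma\,v\cdot\nabla f(x)+\gamma\rho^{\gamma-1}(v_n-v_1)f(x).
\]
The last term is positive, so $v\cdot\nabla f(x)<0$.

Altogether, $\LM_if(x)=\partial_i^2f(x)+\theta\,v\cdot\nabla f(x)<0$. By~\eqref{eq::gauge}, this contradicts $\LD_iF\ge0$.
\end{proof}

\subsection{Comparison with the Bound Functions}

From now on $\kappa\in(0,6]$, so that $h\ge0$. The functions $\LB_\alpha$ of~\eqref{eq::bound} are then supersolutions:
\begin{align}\label{eq::super}
\frac{\LD_i\LB_\alpha}{\LB_\alpha}=-2h\sum_{\{a,b\}\in\alpha\colon i\notin\{a,b\}}\left(\frac1{x_a-x_i}-\frac1{x_b-x_i}\right)^2\le0 .
\end{align}
Indeed, the link $\{i,k\}$ containing $i$ contributes $(\kappa h(2h+1)-6h)(x_k-x_i)^{-2}=0$. Any other link $\{a,b\}$ contributes $4h(x_a-x_i)^{-1}(x_b-x_i)^{-1}$ through the first order terms of $\LD_i$, and $-2h(x_a-x_i)^{-2}-2h(x_b-x_i)^{-2}$ through the potential. This well-known identity (see, e.g.,~\cite[Section~2.1]{Zha26}) is the infinitesimal form of the monotonicity of the Poisson kernel used in~\cite{PW19}.

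\begin{corollary}\label{cor::comparison}
Let $N\geq1$ and $F\in\LS_N$. Let $B=0$, or $B=\LB_\alpha$ for some $\alpha\in\LP_N$. Suppose that
\begin{align}\label{eq::hypothesis}
\lim_{x_j,x_{j+1}\to\xi}t_j^{2h}(F-B)\le0
\end{align}
for all $j$, all positions of the other points, and all $\xi\in(x_{j-1},x_{j+2})$. Then $F\le B$.
\end{corollary}

\begin{proof}
For $N=1$, the function $F-B$ is a constant multiple of $t_1^{-2h}$, and the claim is clear. Let $N\ge2$ and $\delta>0$, and put
\[
G:=F-B-\delta\sum_{\beta\in\LP_N}\LB_\beta .
\]
This function is translation invariant and homogeneous of degree $-2Nh$, and $\LD_iG\ge0$ for all $i$ by~\eqref{eq::super}.

Let $\bar x$ be a simple boundary point, and put $J=J(\bar x)$ and $\omega=\prod_{j\in J}t_j^{2h}$. Near $\bar x$, the function $\omega F$ extends continuously to the boundary by Lemma~\ref{lem::continuity}, and so do the functions $\omega\LB_\beta$, since $h\ge0$. By~\eqref{eq::hypothesis}, we have $\omega(F-B)\le0$ at nearby boundary points where exactly one gap vanishes. Such points accumulate at $\bar x$, so $\omega(F-B)\le0$ at $\bar x$ too. Each $\omega\LB_\beta$ is non-negative. Moreover, the disjoint pairs $\{j,j+1\}$ with $j\in J$ can be completed to a link pattern $\beta$, and for this pattern $\omega\LB_\beta$ is positive at $\bar x$. Hence $G<0$ near $\bar x$.

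Proposition~\ref{prop::maximum} now gives $G\le0$, and we let $\delta\to0$.
\end{proof}

\section{Pure Partition Functions: Proof of Theorem~\ref{thm::main}}\label{sec::proof}

In this final section, we obtain the pure partition functions as a dual basis, as in~\cite{FK15a,FK15c}, and read off their properties from Corollary~\ref{cor::comparison}.

We define linear functionals $\LL_\alpha\colon\LS_N\to\R$ for $\alpha\in\LP_N$ recursively. Let $\LL_\emptyset$ be the identity of $\LS_0=\R$. For $N\ge1$, the pattern $\alpha$ has a link of the form $\{j,j+1\}$, and we set
\begin{align}\label{eq::functional}
\LL_\alpha:=\LL_{\alpha/\{j,j+1\}}\circ\ell_j .
\end{align}
The choice of $j$ does not matter. Two such links are disjoint, and by induction, either one may be removed right after the other. By Lemma~\ref{lem::limit}, the two orders give the same result.

\begin{lemma}\label{lem::dual}
For every $N\geq0$, the map $F\mapsto(\LL_\alpha F)_{\alpha\in\LP_N}$ is an isomorphism from $\LS_N$ onto $\R^{\LP_N}$.
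\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Suppose that $\LL_\alpha F=0$ for all $\alpha\in\LP_N$. For each $j$, the map $\alpha\mapsto\alpha/\{j,j+1\}$ is a bijection from the patterns containing $\{j,j+1\}$ onto $\LP_{N-1}$. So $\ell_jF=0$, by~\eqref{eq::functional} and the induction hypothesis. Corollary~\ref{cor::comparison}, applied to $\pm F$ with $B=0$, gives $F=0$. Thus the map is injective, and it is onto by Proposition~\ref{prop::dimension}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
\emph{Existence and linear independence.}
Let $\{\PartF_\alpha\colon\alpha\in\LP_N\}$ be the basis of $\LS_N$ determined by $\LL_\beta\PartF_\alpha=\delta_{\alpha,\beta}$. These functions are smooth and linearly independent, and $\PartF_\emptyset=1$. They satisfy (PDE), and they satisfy (COV) by Proposition~\ref{prop::dimension}. For every $\beta\in\LP_N$ containing $\{j,j+1\}$, we have $\LL_{\beta/\{j,j+1\}}(\ell_j\PartF_\alpha)=\delta_{\alpha,\beta}$. By Lemma~\ref{lem::dual}, this means that $\ell_j\PartF_\alpha=\PartF_{\alpha/\{j,j+1\}}$ if $\{j,j+1\}\in\alpha$, and $\ell_j\PartF_\alpha=0$ otherwise. This is (ASY).

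\smallbreak
\emph{Uniqueness.}
Let $\{\tilde\PartF_\alpha\}$ be another such collection. Then $\tilde\PartF_\alpha\in\LS_N$ for $\alpha\in\LP_N$. By (ASY), \eqref{eq::functional}, and induction on $N$, we have $\LL_\beta\tilde\PartF_\alpha=\delta_{\alpha,\beta}$. Hence $\tilde\PartF_\alpha=\PartF_\alpha$ by Lemma~\ref{lem::dual}.

\smallbreak
\emph{The bounds $0\le\PartF_\alpha\le\LB_\alpha$.}
We use induction on $N$, starting from $\PartF_\emptyset=\LB_\emptyset=1$. If $\{j,j+1\}\in\alpha$, then $t_j^{2h}\PartF_\alpha$ and $t_j^{2h}\LB_\alpha$ tend to $\PartF_{\alpha/\{j,j+1\}}$ and $\LB_{\alpha/\{j,j+1\}}$ as $x_j,x_{j+1}\to\xi$. Otherwise, the first limit is zero and the second is non-negative. So~\eqref{eq::hypothesis} holds both for $(F,B)=(-\PartF_\alpha,0)$ and for $(F,B)=(\PartF_\alpha,\LB_\alpha)$, and Corollary~\ref{cor::comparison} gives the two bounds.

\smallbreak
\emph{Strict positivity.}
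Suppose that $f=\PartF_\alpha/\Delta$ vanishes at a point $x$. Since $f\not\equiv0$, Lemma~\ref{lem::KZ}(b) gives a set $S$ with $\partial_Sf(x)\ne0$. Choose one of least size $m$, and note that $m\ge1$. By Lemma~\ref{lem::KZ}(b) again, all derivatives of $f$ of order less than $m$ vanish at $x$, and so do those of order $m$ that are not square-free. For a vector $v$ supported on $S$, Taylor's formula therefore reads
\[
f(x+sv)=s^m\,\partial_Sf(x)\prod_{i\in S}v_i+o(s^m),\qquad\text{as }s\downarrow0 .
\]
This is negative for suitable signs of the $v_i$ and small $s$, which contradicts $f\ge0$. Thus $\PartF_\alpha>0$.
\end{proof}

{\small
\begin{thebibliography}{FMTV00}

\bibitem[BBK05]{BBK05}
Michel Bauer, Denis Bernard, and Kalle Kyt\"ol\"a.
Multiple Schramm-Loewner evolutions and statistical mechanics martingales.
\emph{J.~Stat. Phys.}, 120(5-6):1125--1163, 2005.

\bibitem[CHW26]{CHW26}
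Mo Chen, Chongzhi Huang, and Hao Wu.
Classification of commutation relation for multi-chordal SLE.
Preprint, arXiv:2610.04362, 2026.

\bibitem[Dub07]{Dub07}
Julien Dub\'edat.
Commutation relations for Schramm-Loewner evolutions.
\emph{Comm. Pure Appl. Math.}, 60(12):1792--1847, 2007.

\bibitem[Dub15]{Dub15}
Julien Dub\'edat.
SLE and Virasoro representations: Localization.
\emph{Comm. Math. Phys.}, 336(2):695--760, 2015.

\bibitem[FK15a]{FK15a}
Steven~M. Flores and Peter Kleban.
A solution space for a system of null-state partial differential equations: Part~1.
\emph{Comm. Math. Phys.}, 333(1):389--434, 2015.

\bibitem[FK15b]{FK15b}
Steven~M. Flores and Peter Kleban.
A solution space for a system of null-state partial differential equations: Part~2.
\emph{Comm. Math. Phys.}, 333(1):435--481, 2015.

\bibitem[FK15c]{FK15c}
Steven~M. Flores and Peter Kleban.
A solution space for a system of null-state partial differential equations: Part~3.
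\emph{Comm. Math. Phys.}, 333(2):597--667, 2015.

\bibitem[FLPW24]{FLPW24}
Yu Feng, Mingchang Liu, Eveliina Peltola, and Hao Wu.
Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions.
Preprint, arXiv:2406.06522, 2024.

\bibitem[FMTV00]{FMTV00}
Giovanni Felder, Yavor Markov, Vitaly Tarasov, and Alexander Varchenko.
Differential equations compatible with KZ equations.
\emph{Math. Phys. Anal. Geom.}, 3(2):139--177, 2000.

\bibitem[HW26]{HW26}
Chongzhi Huang and Hao Wu.
Classification of commutation relation for multi-radial SLE.
Preprint, arXiv:2609.19739, 2026.

\bibitem[JL18]{JL18}
Mohammad Jahangoshahi and Gregory~F. Lawler.
On the smoothness of the partition function for multiple Schramm-Loewner evolutions.
\emph{J.~Stat. Phys.}, 173(5):1353--1368, 2018.

\bibitem[KL07]{KL07}
Michael~J. Kozdron and Gregory~F. Lawler.
The configurational measure on mutually avoiding SLE paths.
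In \emph{Universality and renormalization}, Fields Inst. Commun.~50, pages 199--224. Amer. Math. Soc., 2007.

\bibitem[KP16]{KP16}
Kalle Kyt\"ol\"a and Eveliina Peltola.
Pure partition functions of multiple SLEs.
\emph{Comm. Math. Phys.}, 346(1):237--292, 2016.

\bibitem[KV26]{KV26}
Alex Karrila and Lauri Viitasaari.
Smoothness of martingale observables and generalized Feynman-Kac formulas.
Preprint, arXiv:2601.10539, 2026.

\bibitem[KZ84]{KZ84}
Vadim~G. Knizhnik and Alexander~B. Zamolodchikov.
Current algebra and Wess-Zumino model in two dimensions.
\emph{Nuclear Phys.~B}, 247(1):83--103, 1984.

\bibitem[Law09]{Law09}
Gregory~F. Lawler.
Partition functions, loop measure, and versions of SLE.
\emph{J.~Stat. Phys.}, 134(5-6):813--837, 2009.

\bibitem[PW19]{PW19}
Eveliina Peltola and Hao Wu.
Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF.
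\emph{Comm. Math. Phys.}, 366(2):469--536, 2019. arXiv:1703.00898.

\bibitem[Wu20]{Wu20}
Hao Wu.
Hypergeometric SLE: conformal Markov characterization and applications.
\emph{Comm. Math. Phys.}, 374(2):433--484, 2020.

\bibitem[Zha26]{Zha26}
Dapeng Zhan.
Trivariate hypergeometric series formulas for pure partition functions of multiple $3$-$\SLE_\kappa$.
Preprint, arXiv:2606.14038, 2026.

\bibitem[ZZ17]{ZZ17}
Anton Zabrodin and Andrei Zotov.
KZ-Calogero correspondence revisited.
arXiv:1701.06074, 2017.

\end{thebibliography}
}

\end{document}
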